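\documentclass[10pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\rr}{\mathrm{rr}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\Q}{\mathbb Q}

\title{\textbf{Intersections and joins of many free groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent Throughout, $F$ is a free group of finite rank, subgroups are finitely generated, and $\rr(H)=\max\{\rank(H)-1,0\}$ is the \textbf{reduced rank}.
Given $k\geq 2$ subgroups $H_1,\ldots,H_k$ of $F$ and a nonempty subset $I$ of $[k]=\{1,\ldots,k\}$, put
\[
H_I=\bigcap_{i\in I}H_i \qquad\text{and}\qquad r_I=\rr(H_I).
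\]
We call the vector $r=(r_I)$ the \textbf{profile} of the family. We ask which vectors are profiles, and how the profile restricts the rank of the \textbf{join} $\bigvee H_i=\langle H_1,\ldots,H_k\rangle$.

For two subgroups the profiles are known. The Hanna Neumann Conjecture \cite{hanna}, proved by J. Friedman \cite{friedman} and I. Mineyev \cite{mineyev}, says that $r_{12}\leq r_1r_2$, and every value this allows does occur \cite{achievable}. The role of the join has been studied by Kent \cite{kent}, L. Louder and D. B. McReynolds \cite{loudermcreynolds}, S. Ivanov \cite{ivanov}, and I. Soroko \cite{soroko}.

With three subgroups there is an inequality that cannot be had by iterating Hanna Neumann's.

\begin{theorem}\label{three}
If $H$, $K$, and $L$ are subgroups of $F$, then
\[
\rr(H\cap K\cap L)^2\ \leq\ \rr(H\cap K)\,\rr(H\cap L)\,\rr(K\cap L).
\]
\end{theorem}

\noindent Taking $L$ to be an ambient free group of rank two recovers the Friedman--Mineyev theorem.

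Our main result describes the profiles for every $k$, away from a boundary region.
A \textbf{colored complex} is a finite simplicial complex $\Delta$ whose vertices carry colors in $[k]$, no face having two vertices of one color. The \textbf{type} of a face is its set of colors. The \textbf{flag vector} of $\Delta$ is $f=(f_I)$, where $f_I$ is the number of faces of type $I$. We write $\Delta_I$ for the subcomplex spanned by the vertices with colors in $I$. The result has two halves.

\begin{theorem}\label{complex}
For any subgroups $H_1,\ldots,H_k$ of $F$ there is a colored complex $\Delta$ such that
\[
\rr(H_I)=f_I(\Delta)\qquad\text{for every nonempty } I\subseteq[k].
\]
Moreover, whenever the relation $H_i\cap H_j\neq 1$ defines a connected graph on $I$, the reduced rank of $\bigvee_{i\in I}H_i$ is at most the number of components of $\Delta_I$.
\end{theorem}

\begin{theorem}\label{converse}
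For each $k\geq2$ and $0<\varepsilon<1$ there is a constant $C$ with the following property. Let $r=(r_I)$ be a vector of integers with
\[
C(\log N)^k\leq r_I\leq N \qquad\text{for all } I,
\]
where $N\geq 3$. Suppose that every integer vector $f$ with $(1-\varepsilon)r_I\leq f_I\leq r_I$ for all $I$ is a flag vector. Then $r$ is the profile of $k$ subgroups of a free group whose common intersection is nontrivial.

If $v\geq C(\log N)^k$ is an integer, and each such $f$ is the flag vector of a complex with at least $v$ components, then the subgroups may be chosen with $\rr(\bigvee H_i)=v$.
\end{theorem}

\noindent So every profile is a flag vector, and a flag vector is a profile, exactly, unless it has a very small entry or lies close to a vector that is not a flag vector. For three subgroups whose pairwise and triple intersections have the largest possible order of magnitude, the answer can be written out.

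\begin{corollary}\label{threelist}
The profile of three subgroups satisfies
\begin{equation}\label{seven}
r_{ij}\leq r_ir_j,\qquad r_{123}\leq r_i\,r_{jl},\qquad r_{123}^{\,2}\leq r_{12}\,r_{13}\,r_{23}
\end{equation}
whenever $\{i,j,l\}=\{1,2,3\}$. Conversely, let $u$ be a vector of positive reals satisfying these seven inequalities strictly. There is an $\varepsilon>0$ such that, for all large $t$, every integer vector $r$ with $|r_I-t^{|I|}u_I|\leq\varepsilon t^{|I|}$ for all $I$ is a profile.
\end{corollary}

For inequalities of the same shape as Hanna Neumann's there is no boundary region to exclude. Call a real polynomial in the variables $r_I$ \textbf{homogeneous} if it is so when $r_I$ is given degree $|I|$. Following W. Neumann \cite{walter}, we may also count all conjugates at once. The group $F$ acts diagonally on $\prod_{i\in I}H_i\backslash F$. Let $s_I$ be the sum, over the orbits, of the reduced rank of a stabilizer, and call $s=(s_I)$ the \textbf{total profile}.

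\begin{theorem}\label{homogeneous}
For a homogeneous polynomial $P$, the following are equivalent:
\begin{enumerate}
\item $P\geq0$ on the profile of every family of $k$ subgroups of a free group;
\item $P\geq0$ on the total profile of every such family;
\item $P\geq0$ on the flag vector of every colored complex.
\end{enumerate}
\end{theorem}

We do not settle what happens at the boundary or in small rank.

\begin{question}
Is every flag vector a profile?
\end{question}

\noindent Even the boundary of a triangle takes a moment to realize. The subgroups
\[
\langle a^6,\ b\rangle,\qquad \langle a^{10},\ ba^{-1}\rangle,\qquad \langle a^{15},\ a^3ba^{-1}\rangle
\]
meet pairwise in subgroups of rank two, while their common intersection is $\langle a^{30}\rangle$. To check this, note that each of the relevant pullbacks has a single edge labeled $b$, and ask whether one of its ends lies on the $a$--cycle through the basepoint.

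\subsection*{Perspective}

In \cite{kent}, the branch vertices of two core graphs are arranged in a matrix whose entries count toward the rank of the intersection and whose blocks bound the rank of the join. That paper also records a suggestion of W. Dicks that the matrix be viewed as a bipartite graph; compare \cite{dicks}. The complex $\Delta$ plays the same part for any number of subgroups, with one vertex for each unit of reduced rank where the matrix has two rows.

The vertices of $\Delta$ are a version of the order--essential edges of Mineyev \cite{mineyev}, in the spirit of Dicks' simplification \cite{simplified}, and the first assertion of Theorem \ref{complex} is an adaptation of their argument. We define these edges by leading terms of cycles over a division ring, which gives access to the join. Homology with such coefficients has been applied to intersections before, notably by A. Jaikin-Zapirain \cite{jaikin}. When $k=2$, the statement about joins yields the upper bound conjectured in \cite{soroko}; see Corollary \ref{joinbound}. Our concern here is with $k\geq3$, and with the converse.

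The earlier work on several subgroups that is closest to ours is that of J. Delgado, M. Roy, and E. Ventura \cite{drv}, who determine which intersections in a family of arbitrary subgroups can be finitely generated. For subgroups of finite index, the link between intersections and entropy is due to T. Chan and R. Yeung \cite{chanyeung}. Polymatroids on core graphs are studied by Y. Shomroni and N. Ta Shma \cite{shomroni}. Cycles of coprime lengths are the traditional source of large intersections. The combinatorial tools we borrow are credited where they appear.

\section{Graphs, pullbacks, and chains}\label{background}

Fix a basis of $F$. A \textbf{graph} is a finite oriented graph in which each edge $e$ has a label $\ell(e)$ in the basis, an initial vertex $\iota(e)$, and a terminal vertex $\tau(e)$. We always assume that distinct edges with the same label share neither their initial nor their terminal vertex. Maps of graphs preserve labels and orientations. We write $\rr(\Gamma)$ for the sum of the reduced ranks of the fundamental groups of the components of $\Gamma$.

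We use the following facts from J. Stallings' theory \cite{stallings}. Reading labels embeds the fundamental group of a connected based graph in $F$. Each subgroup $H_i$ arises in this way from a smallest based graph $\Gamma_i$, and inclusions of subgroups induce based maps of these graphs. A based map from a connected graph to a given graph is unique if it exists.

Let $\Pi_I$ be the \textbf{pullback} of the $\Gamma_i$ with $i\in I$. Its vertices are the tuples of vertices, and its edges are the tuples of edges with a common label. The component $\Gamma_I$ of $\Pi_I$ containing the basepoint has fundamental group $H_I$. Every reduced cycle in the Schreier graph of $\prod_{i\in I}H_i\backslash F$ lies in $\Pi_I$, and so
\[
r_I=\rr(\Gamma_I)\qquad\text{and}\qquad s_I=\rr(\Pi_I),
\]
compare \cite{walter}. For $J\subseteq I$, forgetting coordinates gives maps $\Pi_I\to\Pi_J$ and $\Gamma_I\to\Gamma_J$.

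A free group admits a total order invariant under multiplication on both sides, and we fix one. Let $D$ be the ring of formal sums $\sum_{g\in F}q_g\,g$ with rational coefficients and well--ordered support. By the theorem of A. Malcev and B. H. Neumann \cite{bhneumann}, $D$ is a division ring.

For a graph $\Gamma$, let $C_1(\Gamma)$ and $C_0(\Gamma)$ be the left $D$--vector spaces with bases the edges and the vertices. Define
\[
\partial e=\ell(e)\,\tau(e)-\iota(e),
\]
and let $Z(\Gamma)=\ker\partial$ be the space of \textbf{cycles}. Maps of graphs induce $D$--linear maps commuting with $\partial$.

These chains have a geometric meaning. Let $\widetilde\Gamma$ be the cover of $\Gamma$ with an edge $(g,e)$ running from $(g,\iota(e))$ to $(g\ell(e),\tau(e))$ for each $g$ in $F$ and each edge $e$. Identifying $g\cdot e$ with $(g,e)$, an element of $C_1(\Gamma)$ becomes a possibly infinite rational $1$--chain on $\widetilde\Gamma$, and $\partial$ becomes the usual boundary.

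Suppose that $\Gamma$ is connected, with basepoint $*$ and fundamental group $H$. For $h$ in $H$, lift a loop representing $h$ to a path starting at $(1,*)$, and let $c(h)$ be the chain of this path. Then
\[
c(hh')=c(h)+h\,c(h')\qquad\text{and}\qquad \partial c(h)=(h-1)\,{*}.
\]

\begin{lemma}\label{dimension}
For any graph, $\dim Z(\Gamma)=\rr(\Gamma)$. If $\Gamma$ is connected and based, with nontrivial fundamental group $H$, then the chains $c(h)$ span a space containing $Z(\Gamma)$ with codimension one.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is connected and based. Let $W=\partial^{-1}(D{*})$, and choose a maximal tree. The support of a nonzero chain in this tree has a leaf other than $*$, so no such chain lies in $W$.

Each edge $e$ outside the tree determines a basis element $h_e$ of $H$, and $c(h_e)$ is a nonzero multiple of $e$ plus a chain in the tree. It follows that the $c(h_e)$ form a basis of $W$, and so $\dim W=\rank(H)$. If $H$ is nontrivial, then $\partial$ maps $W$ onto the line $D{*}$, with kernel $Z(\Gamma)$. If $H$ is trivial, then $W=0$.
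\end{proof}

\section{The complex of essential edges}

\subsection{Leading terms}

Order the basis of $F$. The \textbf{height} of an edge $(g,e)$ of $\widetilde\Gamma$ is the pair $(g,\ell(e))$, and heights are compared lexicographically. The support of a nonzero chain contains edges of least height, and the part of the chain carried by these edges is its \textbf{leading part}.

The height of an edge names its image in the Cayley tree of $F$. The map from $\widetilde\Gamma$ to that tree is an immersion, and so is injective on each component. Thus \textit{distinct edges in one component of $\widetilde\Gamma$ have distinct heights}.

\begin{lemma}\label{leading}
Let $w_1,\ldots,w_n$ be chains such that the leading part $u_j$ of $w_j$ has height $(1,\ell_j)$. If the $u_j$ are linearly independent over $\Q$, then the $w_j$ are linearly independent over $D$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a nonzero element of $D$ with least term $qg$. If $g'\geq g$ and $h\geq1$, then $g'h\geq g$, with equality only when $g'=g$ and $h=1$. So the leading part of $\lambda w_j$ is $qg\,u_j$, of height $(g,\ell_j)$.

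Now take a nontrivial combination $\sum\lambda_jw_j$, and let $(g,\ell)$ be the least height occurring in any summand. The part of the sum at this height is $g$ times a nontrivial rational combination of the $u_j$, which is not zero.
\end{proof}

Call an edge $e$ of $\Gamma$ \textbf{essential} if there is a cycle $z_e$ whose leading part is exactly $(1,e)$. Let $\Ess(\Gamma)$ be the set of essential edges.

\begin{lemma}\label{essential}
The set $\Ess(\Gamma)$ has $\rr(\Gamma)$ elements, and maps of graphs take essential edges to essential edges.
\end{lemma}
\begin{proof}
The cycles $z_e$ are independent by Lemma \ref{leading}, so there are at most $\dim Z(\Gamma)$ essential edges.

Let $z$ be a nonzero cycle, and let $(g,e)$ be an edge of least height in its support. The restriction of $z$ to the component of $\widetilde\Gamma$ containing $(g,e)$ is again a cycle, and $(g,e)$ is its only edge of least height. Translating by $g^{-1}$ and rescaling shows that $e$ is essential. So the coordinate projection from $Z(\Gamma)$ to the span of the essential edges is injective. The count now follows from Lemma \ref{dimension}.

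A map of graphs $\varphi$ preserves heights, so it takes $z_e$ to a cycle with leading part $(1,\varphi(e))$.
\end{proof}

By Lemma \ref{essential}, an essential edge of $\Gamma_I$ is a tuple $(x_i)_{i\in I}$ with each $x_i$ in $\Ess(\Gamma_i)$, and every nonempty subtuple of it is essential as well. We may therefore define a colored complex $\Delta$ whose vertices of color $i$ are the elements of $\Ess(\Gamma_i)$ and whose faces of type $I$ are the elements of $\Ess(\Gamma_I)$. We have
\begin{equation}\label{facecount}
f_I(\Delta)=\rr(\Gamma_I)=r_I .
\end{equation}
The same argument with $\Pi_I$ in place of $\Gamma_I$ gives the following.

\begin{corollary}\label{total}
Every total profile is a flag vector. \qed
\end{corollary}

\subsection{Joins}

\begin{proof}[Proof of Theorem \ref{complex}]
Given \eqref{facecount}, only the statement about joins remains. It is trivial when $I$ has one element. Discarding the other subgroups, we may assume that $I=[k]$. Let $\Gamma_\vee$ be the graph of the join, and consider the map
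\[
\Phi\colon\ \bigoplus_i Z(\Gamma_i)\longrightarrow Z(\Gamma_\vee).
\]

We first show that $\Phi$ is onto. For a nontrivial element $h$ of some $H_i$, let
\[
t(h)=(h-1)^{-1}c(h)\ \in\ C_1(\Gamma_\vee),
\]
so that $\partial t(h)=*$. If $h$ and $h'$ lie in the same $H_i$, then $t(h)-t(h')$ is the image of a cycle in $\Gamma_i$. By the connectivity hypothesis, all of the $t(h)$ are congruent modulo the image of $\Phi$.

As the $H_i$ generate the join, the $t(h)$ span the same space as the chains $c(g)$ with $g$ in the join. The image of $\Phi$ thus has codimension at most one in that space. By Lemma \ref{dimension}, it is all of $Z(\Gamma_\vee)$.

Next we find elements of the kernel. An edge $y$ of $\Delta$ is an essential edge $(x_i,x_j)$ of some $\Gamma_{\{i,j\}}$ with $i<j$. Let $w_y$ be the image of $z_y$ in $Z(\Gamma_i)$ minus its image in $Z(\Gamma_j)$. The two composite maps from $\Gamma_{\{i,j\}}$ to $\Gamma_\vee$ agree, so $\Phi(w_y)=0$. As a chain on the disjoint union of $\Gamma_1,\ldots,\Gamma_k$, the element $w_y$ has leading part
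\[
(1,x_i)-(1,x_j).
\]
As $y$ runs over a spanning forest of the $1$--skeleton of $\Delta$, these leading parts are independent over $\Q$. By Lemma \ref{leading}, so are the $w_y$ over $D$.

If $\Delta$ has $n$ vertices and $b$ components, then the domain of $\Phi$ has dimension $n$ and the kernel has dimension at least $n-b$. So $\rr(\Gamma_\vee)\leq b$.
\end{proof}

\section{Inequalities}

The next lemma is a discrete form of the box theorem of B. Bollob\'as and A. Thomason \cite{box}. The proof is the entropy argument of J. Shearer \cite{shearer}.

\begin{lemma}\label{boxlemma}
If $f$ is a flag vector and $f_I>0$, then there are real numbers $\alpha_i\geq1$, for $i\in I$, such that
\[
\prod_{i\in I}\alpha_i=f_I\qquad\text{and}\qquad \prod_{j\in J}\alpha_j\leq f_J\quad\text{for every nonempty }J\subseteq I.
\]
\end{lemma}
\begin{proof}
Let $(X_i)_{i\in I}$ be a uniformly random face of type $I$. Let $\log\alpha_i$ be the Shannon entropy of $X_i$ conditioned on the $X_l$ with $l<i$. These numbers are nonnegative, and their sum is $\log f_I$ by the chain rule.

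Conditioning on fewer variables does not decrease entropy. So $\sum_{j\in J}\log\alpha_j$ is at most the entropy of $(X_j)_{j\in J}$, which is at most $\log f_J$.
\end{proof}

\begin{corollary}\label{cover}
Let $J_1,\ldots,J_n$ be nonempty subsets of $I$, with positive weights $\omega_1,\ldots,\omega_n$ such that the sets containing any given element of $I$ have total weight at least one. Then every profile, and every total profile, satisfies
\[
r_I\leq \prod_{p=1}^n r_{J_p}^{\ \omega_p}.
\]
\end{corollary}
\begin{proof}
We may assume that $r_I>0$. By Theorem \ref{complex} and Corollary \ref{total}, we may apply Lemma \ref{boxlemma} to $r$. Since each $\alpha_i\geq1$, we have $\prod_{I}\alpha_i\leq\prod_p\big(\prod_{J_p}\alpha_j\big)^{\omega_p}$.
\end{proof}

\noindent Theorem \ref{three} is the case of three pairs, each of weight $1/2$. For complexes this case is the inequality of L. Loomis and H. Whitney \cite{loomiswhitney}.

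To make use of the bound on joins we rearrange components. Call a component \textbf{large} if it is not an isolated vertex.

\begin{lemma}\label{merge}
For every colored complex there is another with the same flag vector and the same number of components, in which no two large components share a color. In particular, all but at most $k$ of its components are isolated vertices.
\end{lemma}
\begin{proof}
If two large components share a color, identify a vertex of that color in the one with a vertex of that color in the other, and add an isolated vertex of that color. This preserves the flag vector and the number of components, and lowers the number of large ones. Repeat as long as possible.
\end{proof}

\begin{corollary}\label{joinbound}
Suppose that $H_{[k]}\neq1$, and let $v=\rr(\bigvee H_i)$. Then $r_{[k]}$ is at most the largest product $n_1\cdots n_k$ of integers with
\[
0\leq n_i\leq r_i\qquad\text{and}\qquad \sum_i(r_i-n_i)\geq v-1.
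\]
\end{corollary}
\begin{proof}
Apply Lemma \ref{merge} to the complex of Theorem \ref{complex}. If $r_{[k]}=0$, take every $n_i=0$, which is allowed as $v\leq\sum r_i$. Otherwise, all faces of type $[k]$ lie in one component. Let $n_i$ be the number of vertices of color $i$ in that component. At least $v-1$ vertices lie outside of it.
\end{proof}

\section{Realizing complexes}

We build families of subgroups by taking free products. If $H_i'\leq F'$ and $H_i''\leq F''$, then normal forms in $F'*F''$ show that
\begin{equation}\label{freeproduct}
\bigcap_{i\in I}(H_i'*H_i'')=H_I'*H_I''\qquad\text{and}\qquad \bigvee(H_i'*H_i'')=\Big(\bigvee H_i'\Big)*\Big(\bigvee H_i''\Big).
\end{equation}
We call this \textbf{adjoining} the second family to the first. When $H'_{[k]}\neq1$, it adds $\rank(H_I'')$ to $r_I$, and it adds the rank of $\bigvee H_i''$ to the reduced rank of the join.

\subsection{Boxes and weights}

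For integers $p>n\geq0$, let $O(p,n)$ be the graph consisting of an $a$--cycle with vertex set $\mathbb Z/p$ together with a $b$--loop at each of the vertices $0,\ldots,n-1$. It is based at $0$. By the Chinese remainder theorem, a pullback of such graphs $O(p_j,n_j)$ with distinct primes $p_j$ is a single $a$--cycle carrying $\prod n_j$ loops labeled $b$.

Let $I$ have at least two elements. The \textbf{box} of type $I$ with sides $(n_i)_{i\in I}$ is the family whose $i$th member is $\pi_1O(p_i,n_i)$ for $i\in I$, with distinct primes $p_i>n_i$, and is trivial for $i\notin I$. Its intersection over $J$ has rank
\begin{equation}\label{boxrank}
1+\prod_{j\in J}n_j
\end{equation}
if $J\subseteq I$, and is trivial otherwise. Its join is $\langle a\rangle$ or $\langle a,b\rangle$.

Take a box of type $[k]$ with positive sides, and adjoin $r_i-n_i$ new basis elements to its $i$th member. The result has $r_{[k]}=n_1\cdots n_k$ and $v=1+\sum(r_i-n_i)$, which shows that Corollary \ref{joinbound} is sharp.

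Given a colored complex $\Sigma$ with a positive integer weight $n_x$ at each vertex $x$, let
\[
g_I=\sum_{\sigma\text{ of type }I}\ \prod_{x\in\sigma}n_x .
\]
We can realize these numbers with an error that does not depend on the weights.

\begin{lemma}\label{weighted}
Suppose that $\Sigma$ has $S$ nonempty faces. There are subgroups $H_1,\ldots,H_k$ with $H_{[k]}\neq1$ and
\[
g_I\leq r_I\leq g_I+S\qquad\text{for all }I.
\]
If $\Sigma$ has no isolated vertex, then their join has reduced rank at most $3S$.
\end{lemma}
\begin{proof}
Take a free group on letters $a$, $b$, $c$, and one letter $z_\sigma$ for each nonempty face $\sigma$. Choose distinct primes $p_x>n_x$. The graph $\Gamma_i$ consists of:
\begin{itemize}
\item a basepoint $*$ with a $c$--loop;
\item a copy of $O(p_x,n_x)$ for each vertex $x$ of color $i$;
\item for each such $x$ and each face $\sigma$ containing $x$, an edge labeled $z_\sigma$ from $*$ to the vertex $0$ of that copy.
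\end{itemize}
A face has at most one vertex of color $i$, so this is a graph in our sense.

In $\Pi_I$ there is an edge labeled $z_\sigma$ just when the type of $\sigma$ contains $I$. It is then unique, and it runs from the basepoint into the pullback of the $O(p_x,n_x)$ over the vertices $x$ of $\sigma$ with colors in $I$. So $\Gamma_I$ consists of the $c$--loop, these edges, and one $a$--cycle with $\prod_{x\in\rho}n_x$ loops for each face $\rho$ of type $I$. Counting Euler characteristic, $r_I-g_I$ is the number of faces whose type contains $I$.

The join contains $z_\sigma z_\rho^{-1}$ whenever $\sigma$ and $\rho$ share a vertex, and hence whenever they lie in one component of $\Sigma$. If $\sigma$ is an edge $\{x,y\}$, then the join contains the conjugates by $z_\sigma$ of $a^{p_x}$, $a^{p_y}$, and $b$, and so that of $a$.

Suppose that every component of $\Sigma$ contains an edge, and choose one such edge $\rho$ in each. The join is then generated by $c$ and the elements $z_\rho az_\rho^{-1}$, $z_\rho bz_\rho^{-1}$, and $z_\sigma z_\rho^{-1}$, where $\sigma$ lies in the component of $\rho$. There are at most $3S+1$ of these.
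\end{proof}

\subsection{Compression}

An arbitrary flag vector is close to the weighted count of a very small complex. The first step in the proof is the standard compression of colored complexes, see \cite{bfs}.

\begin{lemma}\label{approximate}
For each $k$ and $\delta>0$ there is a $C_1$ with the following property. Let $f$ be a flag vector with entries at most $N$, where $N\geq3$. Then there are subgroups with $H_{[k]}\neq1$ such that
\begin{align*}
r_I&\leq f_I+C_1(\log N)^k &&\text{for all }I,\\
r_I&\geq(1-k\delta)f_I &&\text{when }|I|\geq2,
\end{align*}
and whose join has reduced rank at most $C_1(\log N)^k$.
\end{lemma}
\begin{proof}
Let $\Delta$ have flag vector $f$, and number the vertices of each color $1,2,\ldots$\,. Fix a color $i$. For each face $\rho$ without that color, including the empty face, let $d(\rho)$ be the number of vertices $x$ of color $i$ for which $\rho\cup\{x\}$ is a face. Replace these faces by the $\rho\cup\{x\}$ with $1\leq x\leq d(\rho)$.

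Since $d(\rho')\geq d(\rho)$ when $\rho'\subseteq\rho$, the result is a complex, and it has the same flag vector. If it differs from $\Delta$, then the sum over all faces of the numbers of their vertices has dropped. Repeating with all colors, we may assume that \textit{lowering a vertex of a face always yields a face}.

Define integers $\beta_0=0$ and $\beta_{j+1}=\max\{\beta_j+1,\lfloor(1+\delta)\beta_j\rfloor\}$. The vertices of color $i$ in $\Sigma$ are the intervals $(\beta_j,\beta_{j+1}]$ with $\beta_{j+1}\leq f_i$, each weighted by its length. A set of intervals of distinct colors is a face of $\Sigma$ when their right endpoints form a face of $\Delta$. There are $O_\delta(\log N)$ intervals of each color, so $\Sigma$ has $O_{k,\delta}\big((\log N)^k\big)$ faces.

Let $A_I\subset\mathbb R^I$ be the union of the cubes $\prod(x_i-1,x_i]$ over the faces of $\Delta$ of type $I$. Let $B_I$ be the union of the products of intervals over the faces of $\Sigma$ of type $I$. Their volumes are $f_I$ and $g_I$, and $B_I\subseteq A_I$.

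If $\xi$ lies in $A_I$ and $\xi_i/(1+\delta)$ lies in $(\beta_j,\beta_{j+1}]$, then both $\beta_j+1$ and $(1+\delta)\beta_j$ are at most $\lceil\xi_i\rceil$. Hence so is $\beta_{j+1}$. It follows that $\xi/(1+\delta)$ lies in $B_I$, and so
\[
(1-k\delta)f_I\leq(1+\delta)^{-|I|}f_I\leq g_I\leq f_I .
\]

Delete the isolated vertices of $\Sigma$. This can only lower the $g_I$ with $|I|=1$, and does not change the others. Now apply Lemma \ref{weighted}.
\end{proof}

\subsection{Exact ranks}

We aim a little below the target and make up the difference with boxes, working from the largest types to the smallest.

\begin{proof}[Proof of Theorem \ref{converse}]
Put $\Lambda=(\log N)^k$. Let $\eta_1=\varepsilon/2$, and choose $\eta_1>\eta_2>\cdots>\eta_k>0$ so that
\begin{equation}\label{etas}
k\,4^k\,(5\eta_{d+1})^{1/k}\leq\eta_d/4\qquad\text{for }1\leq d<k.
\end{equation}
Let $\delta=\eta_k/k$, and let $C_1$ be given by Lemma \ref{approximate}. The constant $C$ is taken large in terms of $k$, $\eta_k$, and $C_1$.

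By hypothesis, the numbers $f_I=r_I-\lfloor\eta_{|I|}r_I\rfloor$ form the flag vector of a complex $\Delta$. Note that $r_I/2\leq f_I\leq r_I$. Let $q_i$ be the number of isolated vertices of color $i$ in $\Delta$, and put $q_I=0$ when $|I|\geq2$. If $v$ is prescribed, then Lemma \ref{merge} lets us assume that $\sum q_i\geq v-k$.

Delete the isolated vertices of $\Delta$ and apply Lemma \ref{approximate} to obtain a family $H_1,\ldots,H_k$. Call $m_I=r_I-\rr(H_I)$ the \textbf{deficit} at $I$. For $C$ large, we have
\begin{equation}\label{deficit}
m_I\geq q_I+\tfrac34\eta_{|I|}r_I\ \ \text{for all }I,\qquad\text{and}\qquad m_I\leq2\eta_{|I|}r_I\ \ \text{when }|I|\geq2 .
\end{equation}

\medskip
\noindent\textit{Types with at least two colors.}
We treat these in order of decreasing size. Suppose that we have reached a type $I$ of size $d\geq2$, and that its current deficit is $m+d$ with $0\leq m\leq2\eta_dr_I$.

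Take numbers $\alpha_i$ from Lemma \ref{boxlemma}, let $\theta=(5\eta_d)^{1/d}<1$, and put $n_i=\lceil\theta\alpha_i\rceil$. Then
\[
\prod_{i\in I}n_i\geq5\eta_df_I>m .
\]
Numbering the elements of $I$ as $1,\ldots,d$, we may therefore write
\[
m=\sum_{l=1}^d c_l\,n_1\cdots n_{l-1}\qquad\text{with }0\leq c_l<n_l .
\]
Adjoin the $d$ boxes of type $I$ with sides $(n_1,\ldots,n_{l-1},c_l,1,\ldots,1)$. By \eqref{boxrank}, the deficit at $I$ becomes zero. The only other deficits that change are those at proper subsets $J$ of $I$.

For such a $J$, either $n_j=1$ for every $j$ in $J$, or $n_j\leq2\theta\alpha_j$ for some $j$ in $J$. Since $n_i\leq2\alpha_i$ for every $i$, in both cases
\[
\prod_{j\in J}n_j\leq1+2^k\theta r_J .
\]
So the deficit at $J$ falls by at most $k(2+2^k\theta r_J)$. We have $\theta\leq(5\eta_{|J|+1})^{1/k}$, and fewer than $2^k$ types contain $J$. By \eqref{etas}, all of the types that properly contain $J$ together lower its deficit by at most
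\[
\tfrac14\eta_{|J|}r_J+k2^{k+1}\ \leq\ \tfrac12\eta_{|J|}r_J .
\]
By \eqref{deficit}, when its turn comes, $J$ has deficit at least
\[
q_J+\tfrac14\eta_{|J|}r_J\ \geq\ q_J+k .
\]
This justifies our supposition at every stage.

\medskip
\noindent\textit{Single colors and the join.}
The only remaining deficits are now the $m_i\geq q_i+2$. We have adjoined at most $k2^k$ boxes, so the join has reduced rank $v_0\leq C_1\Lambda+k2^{k+1}$.

If $v$ is prescribed, then
\[
0\ \leq\ v-v_0-2k\ \leq\ \sum q_i\ \leq\ \sum(m_i-2),
\]
and we choose integers $0\leq e_i\leq m_i-2$ with sum $v-v_0-2k$. If not, let each $e_i=0$.

For each $i$, adjoin $e_i$ new basis elements to $H_i$. Then take two more new basis elements $x_i$ and $y_i$, and adjoin
\[
\big\langle\, x_i^{\,j}y_ix_i^{-j}\ \big|\ 0\leq j<m_i-1-e_i\,\big\rangle\ \text{ to }H_i,\qquad\text{and}\qquad \langle x_i\rangle\ \text{ to }H_{i+1},
\]
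reading the index $i+1$ modulo $k$. These two subgroups intersect trivially and generate $\langle x_i,y_i\rangle$. By \eqref{freeproduct}, no intersection of two or more members changes, the rank of $H_i$ rises by $m_i$, and the reduced rank of the join becomes $v_0+\sum e_i+2k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{threelist}]
The inequalities \eqref{seven} are cases of Corollary \ref{cover}.

For the converse, we first find positive reals with
\[
\alpha_i\leq u_i,\qquad \alpha_i\alpha_j\leq u_{ij},\qquad\text{and}\qquad \alpha_1\alpha_2\alpha_3>u_{123}.
\]
The numbers $\alpha_i=(u_{ij}u_{il}/u_{jl})^{1/2}$ will do unless one of them exceeds $u_i$. Suppose that this happens for $i=1$, so that $u_{23}<u_{12}u_{13}/u_1^2$. Then take $\alpha_1=u_1$, and choose $\alpha_2\leq u_{12}/u_1$ and $\alpha_3\leq u_{13}/u_1$ with $\alpha_2\alpha_3=u_{23}$. Shrinking the $\alpha_i$ slightly, we may assume that all of the inequalities are strict.

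If $t$ is large and each $f_I/t^{|I|}$ is close enough to $u_I$, then the integer vector $f$ is a flag vector. Indeed, start with the complete tripartite graph having $\lceil t\alpha_i\rceil$ vertices of color $i$, fill in $f_{123}$ of its triangles, and add vertices and edges until the remaining counts are right. Theorem \ref{converse} now applies, as the entries of $r$ lie between constant multiples of $t$ and $t^3$.
\end{proof}

\section{Homogeneous inequalities}

The graphs of Lemma \ref{weighted} leave out an unwanted face by keeping it away from the basepoint. The total profile still sees such a face, so it needs another construction.

\begin{lemma}\label{totalrealize}
For every colored complex $\Delta$ there are integers $n\to\infty$ and families of subgroups whose total profiles satisfy $s_I/n^{|I|}\to f_I(\Delta)$ for all $I$.
\end{lemma}
\begin{proof}
Give the faces of $\Delta$ distinct nonnegative integer indices. For a vertex $x$, let $\Omega_x$ be the set of indices of the faces containing $x$, enlarged by integers used nowhere else so that all of the $\Omega_x$ have the same size $d$. A set of vertices is then a face if and only if the corresponding sets $\Omega_x$ have a common element.

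For $m\geq2$, let $n=m^d$ and
\[
S_x=\Big\{\sum_{\omega\in\Omega_x}j_\omega(2m)^\omega\ \Big|\ 0\leq j_\omega<m\Big\},
\]
a set of $n$ integers. Form a \textbf{ladder} from an $a$--path and a $c$--path, each with vertices $0,1,\ldots,\max S_x$, by running a $b$--edge from the vertex $j$ of the first path to the vertex $j$ of the second for every $j$ in $S_x$. Let $\Gamma_i$ consist of a basepoint and the ladders of the vertices of color $i$, each attached to the basepoint by an edge whose label is used nowhere else. Then $\Gamma_i$ has rank $f_i(n-1)$, which settles the case $|I|=1$.

Let $|I|\geq2$. The attaching edges contribute no edges to $\Pi_I$. Fix a set $\sigma$ containing one vertex of each color in $I$. The $b$--edges in the pullback of the corresponding ladders are the $n^{|I|}$ tuples in $\prod_{x\in\sigma}S_x$. Call two tuples \textbf{equivalent} if they differ by a constant vector. A class of $\mu$ tuples gives a component consisting of two paths joined by $\mu$ edges, whose reduced rank is $\max\{\mu-2,0\}$. All other components are paths or points.

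An integer has at most one expansion in base $2m$ with digits strictly between $-m$ and $m$. So a nonzero integer that is a difference of two elements of $S_x$ for every $x$ in $\sigma$ yields a common element of the $\Omega_x$. If $\sigma$ is not a face, then every class is a single tuple, and $\sigma$ contributes nothing to $s_I$.

If $\sigma$ is a face, let $\omega$ be its index. Subtracting $(2m)^\omega$ from all coordinates repeatedly, we see that every class contains a tuple in which some coordinate has $j_\omega=0$. So there are at most $kn^{|I|}/m$ classes, and the contribution of $\sigma$ lies between $(1-2k/m)n^{|I|}$ and $n^{|I|}$. Let $m$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
The third condition implies the first two, by Theorem \ref{complex} and Corollary \ref{total}.

Conversely, let $f$ be the flag vector of $\Delta$. Lemma \ref{weighted}, with $\Sigma=\Delta$ and every weight equal to $n$, gives profiles with $r_I/n^{|I|}\to f_I$. Lemma \ref{totalrealize} gives total profiles with the same property. As $P$ is homogeneous and continuous, either of the first two conditions implies that $P(f)\geq0$.
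\end{proof}

\noindent For example, the boundary of a triangle gives three subgroups for which each pair comes arbitrarily close, in ratio, to equality in W. Neumann's inequality $s_{ij}\leq r_ir_j$, and yet $s_{123}=0$.

\section{Remarks}

\subsection{Four subgroups}

Once $k\geq4$, the inequalities of Corollary \ref{cover} are not the only constraints. Suppose that Theorem \ref{three} holds with equality, and with both sides positive, for $H_1,H_2,H_3$ and also for $H_1,H_2,H_4$.

Equality in the Loomis--Whitney inequality holds only for a product of sets. So the triangles of types $\{1,2,3\}$ and $\{1,2,4\}$ form products $A\times B\times B'$ and $A\times B\times B''$, where $A\times B$ is the set of all edges of type $\{1,2\}$. The edges of types $\{1,3\}$, $\{2,3\}$, $\{1,4\}$, and $\{2,4\}$ are the projections of these products. Therefore
\[
r_{13}\,r_{24}=r_{14}\,r_{23}.
\]

\subsection{Short relations}

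Cycles in $\Delta$ have a meaning too. Let $H$ and $K$ be two subgroups. For each essential edge $y$ of the graph of $H\cap K$, let $u_y$ be the label of a path from the basepoint to $\iota(y)$. If distinct edges $y$ and $y'$ of $\Delta$ share a vertex belonging to $H$, then $u_yu_{y'}^{-1}$ lies in $H$ but not in $K$, and likewise with the roles reversed. So a cycle of length $2j$ in $\Delta$ gives a relation
\[
h_1k_1\cdots h_jk_j=1\qquad\text{with each }h_i\in H- K\text{ and }k_i\in K- H .
\]
A graph with $n$ vertices and no cycle of length at most $2m$ has at most $n^{1+1/m}+n$ edges. Thus, if there is no such relation with $j\leq m$, then
\[
\rr(H\cap K)\leq n^{1+1/m}+n,\qquad\text{where }n=\rr(H)+\rr(K).
\]

\subsection{Conjugates of one subgroup}

Take all of the $H_i$ equal to one subgroup $H$. In the $j$--fold pullback, the tuples with pairwise distinct coordinates form a union of components. These unions are preserved by permuting and by forgetting coordinates. By Lemma \ref{essential}, their essential edges define an ordinary simplicial complex with $\rr(H)$ vertices.

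Sum the reduced ranks of the stabilizers over the orbits of ordered $j$--tuples of distinct cosets of $H$, and divide by $j!$. The result is the number of faces of this complex with $j$ vertices. These numbers therefore satisfy the Kruskal--Katona inequalities. In particular, the $j$th of them is at most $\binom{\rr(H)}{j}$, with equality when $H$ has finite index in a free group of rank two.

\end{document}
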